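\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Optimal Throughput of Repetition Protocols with Partial Channel
State Information in Block Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider HARQ (hybrid automatic repeat request) over a block fading Gaussian
channel with at most $M$ slots per packet, $F$ feedback values per slot, and a
long-term power constraint $P$. Tuninetti gave an achievable throughput for
this model and left the optimum open. We characterize the optimum for all $M$,
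$F$ and $P$ as a finite-dimensional optimization, and we evaluate it in closed
form at high and at low SNR (signal to noise ratio), with matching converses.
For Rayleigh fading and incremental redundancy, the optimum as $P\to\infty$ is
\[
\log P-\frac{\log\log P}{MF}-\frac1M\sum_{j=1}^{M-1}\ell_{j(F-1)+3}(P)
+\text{constant}+o(1),
\]
where $\ell_i$ is the $i$-fold iterated logarithm and the constant is explicit.
For $M,F\ge2$ the earlier protocols fall short of it by an unbounded amount.
They are also strictly suboptimal at every fixed SNR once $M$ is large. As
$P\to0$ they are optimal up to $o(P)$, and retransmissions bring no gain to
that order. The expansions extend to a class of fading laws that includes Rice
and Nakagami fading.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} feedback of an HARQ link can serve two purposes. It can
tell the transmitter that a packet is finished, and it can steer the transmit
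power by conveying partial CSI (channel state information).
Tuninetti~\cite{T} asked how a fixed number of feedback values should be shared
between the two. The main result of that paper, \cite[Thm.~8]{T}, is a family
of protocols in which the receiver names the smallest available power that
completes decoding in the current slot, or reports that there is none. This
gives a lower bound on the optimal throughput. Here we study the optimum itself.

\subsection{A Motivating Example}

The following informal calculation shows what those protocols miss. Take
Rayleigh fading, two slots per packet, one feedback bit, incremental redundancy,
and a large $P$. A good rate is then close to $2\log P$, so a packet is almost
never decoded in its first slot. In the protocols of~\cite{T} the first
feedback bit is therefore almost constant.

The second slot must make up for the first gain $\gamma_1$. Its expense is
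proportional to $1/\gamma_1$, for $\gamma_1$ down to a negative power of
$\log P$. Since $\E[1/\gamma_1;\gamma_1>1/t]\sim\log t$, the mean expense
carries a factor $\log\log P$.

Now let the first bit flag the event $\gamma_1<1/t$, with $t$ somewhat larger
than $\log\log P$. On this event let the transmitter raise its power by a
factor somewhat smaller than $t$. The average power hardly changes, the flagged
fades no longer matter, and the factor drops to about $\log t$. Each further
feedback value adds one more logarithm in the same way. Our converse shows that
no protocol does better.

\subsection{Past Work}

The throughput framework is that of~\cite{CT}. The protocols of~\cite{T} were
extended to multiple access channels in~\cite{BT}, where finding the optimum or
an outer bound for finite $(M,F)$ is described as seemingly very difficult.
HARQ and quantized CSI are compared for quasi-static fading in~\cite{ME}.

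Spending large power on rare events is a known way to improve diversity
exponents, both with ARQ feedback~\cite{ECD,NRGL} and with partial
CSI~\cite{KS,SI}. The exponent $d+\dots+d^F$ that appears below is the
one-slot diversity of Kim and Skoglund~\cite{KS}. The rule in our last slot is
the one-slot quantizer of~\cite[Thm.~6]{T}. Wu and Jindal~\cite{WJ} observed
that, at high SNR and fixed outage probability, incremental redundancy uses all
its rounds. Iterated logarithms arise from quantization in a different problem
in~\cite{KKA}.

Dynamic programming has been applied to power control with perfect causal
CSI~\cite{NC,LJ} and to outage minimization in HARQ~\cite{JSBL}. The
Lagrangian treatment of a constrained control problem, with a mixture of two
optimal rules, goes back to~\cite{BR}. At low SNR, on-off power control attains
the leading term of the ergodic capacity~\cite{BZ,RA}. We know of no earlier
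converse that matches an achievable throughput in the model of~\cite{T} for
finite $M,F\ge2$.

\subsection{Contributions}

\begin{enumerate}
\item We give an exact formula for the optimal throughput, for every $M$, $F$,
$P$ and fading law, together with the optimal feedback rule for a given
transmitter (Theorem~\ref{thm:exact}). This step uses standard tools.
\item Our main result evaluates the optimum up to $o(1)$ at high SNR
(Theorem~\ref{thm:high}). It needs new protocols and a new converse. It covers
the power tables of~\cite{T}, and also transmitters whose power depends on all
the feedback received for the packet.
\item We evaluate the optimum up to $o(P)$ at low SNR (Theorem~\ref{thm:low}).
To this order, it proves for all $M$ and $F\ge2$ that repetitions are not
needed, as was observed numerically in~\cite{T} for $M=F=2$.
\item We prove that the protocols of~\cite{T} lose an unbounded amount at high
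SNR, and a positive amount at every SNR when $M$ is large
(Theorem~\ref{thm:gap}).
\end{enumerate}

\subsection{Paper Organization}

Section~\ref{sec:model} describes the model and Section~\ref{sec:exact} gives
the exact formula. Section~\ref{sec:main} states the main result and constructs
the protocols, and Section~\ref{sec:bound} develops the converse.
Section~\ref{sec:compare} makes the comparison with~\cite{T}.
Section~\ref{sec:rayleigh} specializes to Rayleigh fading, and
Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{System Model and Performance Metric}
\label{sec:model}

Logarithms are natural, $\ell_1=\log$ and $\ell_{i+1}=\log\ell_i$. We write
$[x]^+=\max\{x,0\}$ and $\E[Y;\Ec]=\E[Y1_{\Ec}]$. In asymptotic statements
$M$, $F$ and the fading law are fixed, and the error terms in converses are
uniform over protocols.

The power gains $\gamma_1,\gamma_2,\dots$ of the slots are iid (independent and
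identically distributed) copies of $\gamma\ge0$, with $\E[\gamma]=1$. The
receiver learns each gain at the start of its slot. If the $m$-th slot of a
packet is sent with power $Q_m$, the information held by the receiver becomes
$x_m=\Phi(x_{m-1},\gamma_mQ_m)$, with $x_0=0$. There are three combining
rules~\cite{CT}:
\[
\Phi(x,y)=\begin{cases}
\max\{x,\log(1+y)\}&\text{ALO (no combining)},\\
\log(\eu^x+y)&\text{RTD (maximal ratio combining)},\\
x+\log(1+y)&\text{INR (incremental redundancy)}.
\end{cases}
\]
A packet of rate $R$ is decoded if the information reaches $R$. Decoding under
one rule in this list implies decoding under the later ones.

A \emph{transmitter} $\Theta$ consists of a rate $R$, a rooted tree of depth
between $1$ and $M$, and a power $q_v\ge0$ for each node $v$ other than the
root. Every internal node $v$ has $F$ children $vf$, $f\in\{0,\dots,F-1\}$.
Each packet starts at the root. In its $m$-th slot the receiver sends a value
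$B_m$, and the transmitter moves to the corresponding child and uses its power.
The packet ends with this slot if the child is a leaf. The \emph{receiver} may
use any causal rule, possibly randomized. Feedback at the end of a slot is the
special case in which all the children have the same power.

The transmitter is \emph{memoryless} if $Q_m$ depends only on $(m,B_m)$. This
is the class considered in~\cite{T}.

Let $\Tc$ be the number of slots used by a packet and $\Pc$ the sum of its
powers. Let $\Sc$ be the event that it is decoded, and $\Rc=R1_{\Sc}$. As
in~\cite[Thm.~1]{T}, the throughput and the power constraint are
\[
\eta=\E[\Rc]/\E[\Tc],\qquad \E[\Pc]\le P\,\E[\Tc].
\]
For $\star\in\{\text{ALO, RTD, INR}\}$, let $\eta^{(\star)}_{M,F}$ be the
supremum of $\eta$ over protocols with a memoryless transmitter. Let
$\hat\eta^{(\star)}_{M,F}$ be the supremum over all protocols.

The protocols of~\cite[Thm.~8]{T} are memoryless and have two further
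properties. Only the feedback value $0$ continues a packet, and a nonzero value
is sent only if its power completes decoding. We denote their best throughput
by $\eta^{(\star)}_{M,F,\rm lb}$. Thus
\[
\eta^{(\star)}_{M,F,\rm lb}\le\eta^{(\star)}_{M,F}\le\hat\eta^{(\star)}_{M,F}.
\]

We allow an undecoded packet to be abandoned before its $M$-th slot, so that
the throughput is nondecreasing in $M$. The formula in~\cite[Thm.~1]{T} has no
such option. The protocols that attain the INR part of Theorem~\ref{thm:high},
and Theorems~\ref{thm:low} and~\ref{thm:gap}, never use it. These results
therefore hold under either convention.

\section{Throughput Evaluation}
\label{sec:exact}

Once the transmitter is fixed, the receiver sees the whole state of the system.
Given $\Theta$ and real numbers $\mu,\rho$, put $W_v(x)=R1_{\{x\ge R\}}$ at a
leaf. At an internal node put
\begin{equation}
W_v(x)=\E\Big[\max_f\big\{W_{vf}\big(\Phi(x,\gamma q_{vf})\big)-\mu q_{vf}\big\}\Big]-\rho .
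\label{eq:dp}
\end{equation}
Call a receiver \emph{greedy} for $(\mu,\rho)$ if it always sends a maximizing
$f$. The value $W_{\rm root}(0)$ is continuous in $\rho$ and decreases with
slope between $-M$ and $-1$. Let $\rho_\Theta(\mu)$ be its unique zero.

\begin{theorem}
\label{thm:exact}
For every $M$, $F$, $P>0$, fading law and combining rule,
\begin{equation}
\hat\eta^{(\star)}_{M,F}=\sup_\Theta\ \inf_{\mu\ge0}\ \{\mu P+\rho_\Theta(\mu)\},
\label{eq:exact}
\end{equation}
and $\eta^{(\star)}_{M,F}$ is the same supremum over memoryless $\Theta$. If
the infimum for $\Theta$ is attained at $\mu$, then it is the largest
throughput of $\Theta$. It is achieved by choosing at random, for each packet,
between two receivers that are greedy for $(\mu,\rho_\Theta(\mu))$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

Remarks:
\begin{enumerate}
\item No optimization over feedback functions remains. In the memoryless case
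the supremum is over $MF+1$ real numbers and finitely many trees. We do not
claim that it is a concave problem.
\item To forbid early abandonment, put $W_v(x)=-\infty$ for $x<R$ at leaves of
depth less than $M$, and discard the transmitters with
$W_{\rm root}(0)=-\infty$. The proof is unchanged.
\end{enumerate}

\section{Main Result: Optimal Throughput at High SNR}
\label{sec:main}

From now on $F\ge2$. Suppose that for some $c,d>0$
\begin{equation}
\Pr[\gamma<x]\sim cx^d\qquad(x\to0).
\label{eq:fade}
\end{equation}
This holds for Rayleigh, Rice and Nakagami fading. Define
\[
N=\sum_{f=1}^Fd^f,\qquad \pi_f=\frac{d^f}{N},\qquad
H=-\sum_{f=1}^F\pi_f\log\pi_f .
\]

\begin{theorem}
\label{thm:high}
Assume~\eqref{eq:fade}, and let $M\ge1$ and $F\ge2$. As $P\to\infty$, the
optimal INR throughput is
\begin{equation}
\log P-\frac{\log c}{d}-\frac1M\Bigg[\frac{\log(\eu MN\log P)}{N}+H
+\frac1d\sum_{j=1}^{M-1}\Big(\ell_{j(F-1)+3}(P)+\log\theta_j\Big)\Bigg]+o(1),
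\label{eq:high}
\end{equation}
where
\begin{equation}
\theta_j=\frac{M-j}{d}\quad\text{for }\eta^{\rm(INR)}_{M,F},\qquad
\theta_j=\frac1{d(j+\pi_F)}\quad\text{for }\hat\eta^{\rm(INR)}_{M,F}.
\label{eq:theta}
\end{equation}
For ALO and RTD, with any $M$ and in either class, the optimal throughput is
given by~\eqref{eq:high} with $M$ replaced by~$1$.
\end{theorem}

Remarks:
\begin{enumerate}
\item Under INR, the coefficient of $\log\log P$ in the loss is $1/(MN)$. Under
ALO and RTD, retransmissions gain only $o(1)$.
\item Memory at the transmitter is worth a constant:
\[
\hat\eta^{\rm(INR)}_{M,F}-\eta^{\rm(INR)}_{M,F}\to
\frac1{Md}\sum_{j=1}^{M-1}\log\big(j(j+\pi_F)\big).
\]
\end{enumerate}

Appendix~\ref{app:high} derives the theorem from the solution of the following
problem.

\subsection{An auxiliary problem}

Put $X_m=1/(c\gamma_m^d)$ and let $X$ be a generic copy. By~\eqref{eq:fade},
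\begin{equation}
\Pr[X>x]\sim1/x,\qquad \psi(t):=\E[\min\{X,t\}]\sim\log t
\label{eq:tail}
\end{equation}
as $x,t\to\infty$. In particular $x\Pr[X>x]$ is bounded.

Fix $k\ge1$, put $\zeta=\pi_1/(5+5d)$, and let $K\to\infty$. Consider a tree of
depth at most $k$, with powers $u_v$ measured in units of $P$. A packet starts
with a \emph{deficit} $z$. If slot $m$ has power $u$, it multiplies the deficit
by $X_m/u^d$. The \emph{cost} of the packet is the sum of its powers, plus $K$
if the deficit exceeds $1$ after slot $k$, plus $K^\zeta$ if the packet ends
before slot $k$.

Let $\theta_j$ be as in~\eqref{eq:theta} with $k$ in place of $M$, and put
\begin{gather*}
\Lambda_j=\ell_{j(F-1)+1}(K),\qquad b_j=j-1+\pi_F,\qquad \omega=k+1/N,\\
D_1=\eu^H\pi_F^{-d\pi_F}K^{\pi_1},\qquad D_{j+1}=\theta_j\Lambda_jD_j .
\end{gather*}
From $\pi_{f+1}=d\pi_f$ we get $\pi_F+1/d=1+1/N$ and
$dH=H+\log d-\pi_1\log N-d\pi_F\log\pi_F$. Hence
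\begin{equation}
b_k+\frac1d=\omega,\qquad
dD_k=\eu^{dH}(NK)^{\pi_1}\prod_{j=1}^{k-1}\theta_j\Lambda_j .
\label{eq:ident}
\end{equation}

\begin{proposition}
\label{prop:aux}
The following hold for memoryless and for general transmitters, each with its
own $\theta_j$.
\begin{enumerate}
\item[(a)] For each $\epsilon\in(0,1/2)$ there is a protocol that always uses
$k$ slots and has mean cost at most $\omega+o(1)$, for an initial deficit
$z\sim(1+2\epsilon)^{1-k}/(dD_k)$.
\item[(b)] Fix $\delta,\beta>0$. If all powers are at least $\delta$ and the
mean cost is at most $\beta\omega$, then $z\le(1+o(1))\beta^{d\omega}/(dD_k)$.
\item[(c)] If, in addition to the hypotheses of (b), every node has at most one
child that is not a leaf, then $z=O\big(K^{-\pi_1}(\log K)^{1-k}\big)$.
\end{enumerate}
\end{proposition}

The rest of this section proves (a). Section~\ref{sec:bound} proves (b) and (c).

\subsection{The last slot}

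For positive $v_1,\dots,v_{F+1}$, the weighted AM--GM (arithmetic and geometric
mean) inequality with weights $\pi_{F+1-f}$ gives
\begin{equation}
\sum_{f=1}^Fv_{f+1}v_f^{-d}\ \ge\ \eu^Hv_{F+1}^{\pi_1}v_1^{-d\pi_F},
\label{eq:amgm}
\end{equation}
with equality when the terms are proportional to the weights.

Given a \emph{scale} $A\ge1$ with $A=K^{o(1)}$, put $v_1=\pi_FA$ and
$v_{f+1}=\pi_{F+1-f}D_1A^{-d\pi_F}v_f^d$. Equality in~\eqref{eq:amgm} shows
that $v_{F+1}=K$. Also $v_f=K^{\pi_1+\dots+\pi_{f-1}+o(1)}$, so the $v_f$
increase.

In slot $k$ the receiver asks for the smallest of $v_1,\dots,v_F$ that brings
the deficit down to at most $1$. If there is none, it asks for $v_1$. When the
slot is entered with deficit $Z$, its mean cost, penalty included, is at most
$v_1+\sum_{f=1}^Fv_{f+1}\Pr[X>v_f^d/Z]$. By~\eqref{eq:tail} this is at most
\begin{equation}
\pi_FA+\begin{cases}
(1+o(1))D_1A^{-d\pi_F}Z&\text{if }Z=o(1),\\
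\min\{FK,\ O(D_1A^{-d\pi_F}Z)\}&\text{always.}
\end{cases}
\label{eq:last}
\end{equation}

\subsection{The earlier slots}

For slot $m=k-j<k$, define thresholds from the top down:
\[
r_{m,F}=\exp(\Lambda_{j-1}\log\Lambda_{j-1}),\qquad
r_{m,f}=(\log r_{m,f+1})^{(1+2\epsilon)\theta_j}\quad(1\le f<F).
\]
The powers are $g_{m,0}=1$ and $g_{m,f}=r_{m,f}^{1-\epsilon}$ for $1\le f<F$.
For large $K$ the thresholds increase with $f$. Since
$(1+2\epsilon)(1-\epsilon)>1$, we have
\begin{equation}
\log r_{m,1}\sim(1+2\epsilon)\theta_j\Lambda_j,\qquad
g_{m,f}^{-1/\theta_j}\log r_{m,f+1}\to0\quad(f\ge1).
\label{eq:thr}
\end{equation}
The top threshold does not depend on $\theta_j$. In both classes
$r_{m,1}\le r_{m-1,F}$ and $K^2\le r_{k-1,F}$. Put
\[
\Pi_m=\prod_{i\le m}\log r_{i,1},\qquad z=\frac1{dD_1\Pi_{k-1}} .
\]
This $z$ has the size stated in (a).

The receiver keeps a statistic $Y_m$, with $Y_0=1$. In slot $m$ it forms
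$V=Y_{m-1}X_m$. It sends the number $B_m$ of thresholds among
$r_{m,1},\dots,r_{m,F-1}$ that lie below $V$, and it sets
$Y_m=V/g_{m,B_m}^d$.

For $Y\ge0$ write $\|Y\|_t=\E[\max\{1,\min\{Y,t\}\}]$. If $X$ is independent of
$Y$, $t\ge1$ and $\psi(t)\ge1$, then
\begin{equation}
\E[\min\{YX,t\}]\le\psi(t)\|Y\|_t .
\label{eq:norm}
\end{equation}
To see this, condition on $Y$ and treat the cases $Y\le1$, $1<Y\le t$ and $Y>t$.
Iterating gives $\E[\min\{X_1\cdots X_m,t\}]=O((\log t)^m)$. By Markov's
inequality, $\Pr[X_1\cdots X_m>t]=O((\log t)^m/t)$.

The next estimates use only that $Y_{m-1}$ is determined before slot $m$ and
that $0\le Y_{m-1}\le X_1\cdots X_{m-1}$. In particular, they remain valid if
$Y_{m-1}$ is set to zero outside an earlier event. The last tail bound
and~\eqref{eq:norm} give
\begin{align}
\E[g_{m,B_m};B_m>0]&\le r_{m,1}^{-\epsilon/2},\label{eq:e1}\\
\E[Y_m;B_m=0]&\le(1+o(1))\|Y_{m-1}\|_{r_{m,1}}\log r_{m,1}.\label{eq:e2}
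\end{align}

\subsection{Memoryless transmitters}

Use the power $g_{m,B_m}$ in slot $m<k$, and scale $A=1$ in slot $k$. Here
$1/\theta_j=d/m$. For $f\ge1$, the second part of~\eqref{eq:thr} gives
\begin{equation}
\E[\min\{Y_m,r_{m,F}\};B_m=f]\le g_{m,f}^{-d}\,\E[\min\{V,r_{m,f+1}^2\}]
=O\big(g_{m,f}^{-d}(\log r_{m,f+1})^m\big)=o(1).
\label{eq:e3}
\end{equation}
For $f=F-1$ we used $g_{m,f}^d\le r_{m,F}$. Together with~\eqref{eq:e2} this
yields
\begin{equation}
\|Y_m\|_{r_{m,F}}\le(1+o(1))\|Y_{m-1}\|_{r_{m,1}}\log r_{m,1},
\label{eq:step}
\end{equation}
so $\|Y_m\|_{r_{m,F}}\le(1+o(1))\Pi_m$ by induction.

By~\eqref{eq:e1}, each slot $m<k$ costs $1+o(1)$. Slot $k$ is entered with
deficit $Z=zY_{k-1}$. On $\{B_{k-1}=0\}$ we have $Y_{k-1}=K^{o(1)}$, so
$Z=o(1)$. By~\eqref{eq:last} and~\eqref{eq:e2}, this event contributes at most
$(1+o(1))D_1z\Pi_{k-1}=1/d+o(1)$ beyond $\pi_F$. On $\{B_{k-1}>0\}$ the second
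line of~\eqref{eq:last} is $O(D_1z\min\{Y_{k-1},K^2\})$, which contributes
$o(1)$ by~\eqref{eq:e3}. The total is $k-1+\pi_F+1/d+o(1)=\omega+o(1)$. For
$k=1$ only the first case occurs.

\subsection{General transmitters}

Now $1/\theta_j=db_{j+1}$, and $r$, $g$, $\Pi$ and $z$ refer to this choice.
The protocol uses these thresholds and powers until the first nonzero feedback
value. If all of $B_1,\dots,B_{k-1}$ are zero, it uses scale $A=1$ in slot $k$.
As above, by~\eqref{eq:e2}, this event contributes at most $\omega+o(1)$ to the
mean cost.

Let $\Ec$ be the event that the first nonzero value is $f$ and occurs in slot
$m=k-j<k$. Put $u=g_{m,f}$, so that $u\le\Lambda_{j-1}^{O(1)}$. On $\Ec$ the
protocol proceeds as follows.
\begin{itemize}
\item Slot $m$ has power $u$, and the receiver sets $Y_m=X_1\cdots X_m$,
without dividing by $u^d$.
\item Slots $m+1,\dots,k-1$ use the thresholds and the updates of the
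\emph{memoryless} protocol. Their transmit powers are those of that protocol
multiplied by $u$.
\item Slot $k$ uses scale $A=u$. It is entered with deficit $zY_{k-1}u^{-dj}$.
\end{itemize}

It remains to show that $\Ec$ contributes $o(1)$. By~\eqref{eq:e1}, the powers
before slot $k$ and the term $\pi_Fu$ contribute $O(u\Pr[\Ec])=o(1)$, plus at
most $u\exp(-\Omega(\Lambda_{j-1}))=o(1)$ for later nonzero feedback values.

Set $Y_m=0$ outside $\Ec$. Then~\eqref{eq:norm} and~\eqref{eq:e2} give
$\|Y_m\|_{r_{m,F}}=O(\Pi_{m-1}\log r_{m,f+1})$. The values of $\log r_{i,1}$ in
the two classes agree up to constant factors, so~\eqref{eq:step} gives
$\|Y_{k-1}\|_{K^2}=O(\Pi_{k-1}\log r_{m,f+1})$. By~\eqref{eq:last}, the rest of
the cost on $\Ec$ is
\[
O\big(D_1z\,u^{-db_{j+1}}\|Y_{k-1}\|_{K^2}\big)
=O\big(u^{-1/\theta_j}\log r_{m,f+1}\big)=o(1),
\]
where the last step is~\eqref{eq:thr}. This proves
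Proposition~\ref{prop:aux}(a).

\section{Bounding Technique}
\label{sec:bound}

We prove Proposition~\ref{prop:aux}(b) and (c). The idea is that the $F$ powers
of a slot must leave a long range of magnitudes uncovered. Over that range the
cost grows linearly with the deficit, and averaging over $X$ multiplies its
slope by a logarithm.

The averaging step is the following. If $t/t'\to\infty$, then uniformly in
$a,y\ge0$
\begin{equation}
\E[\min\{t,a+yX\}]\ge\min\big\{t',\ a+(1-o(1))\,y\log(t/t')\big\}.
\label{eq:avg}
\end{equation}
Indeed, for $a\le t'$ and $0<y\le t'$ the left side is
$a+y\psi((t-a)/y)\ge a+y\psi(t/t'-1)$. If $a$ or $y$ exceeds $t'$, the left
side is at least $t'$ by monotonicity.

Let $h_v(z)$ be the least mean cost still to be paid at node $v$ with deficit
$z$. It is nondecreasing in $z$. Fix a small $\epsilon>0$ and put
\[
\Gamma_1=K^\zeta,\qquad\Gamma_{j+1}=\exp(\Lambda_j/\log\Lambda_j),\qquad
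D_j^-=(1-2\epsilon)^jD_j .
\]
For large $K$ the $\Gamma_j$ decrease with $j$. They tend to infinity with $K$,
and $\ell_F(\Gamma_j)\sim\Lambda_j$ because $F\ge2$. We show by induction on
$j$ that each node $v$ of depth $k-j$ has a number $A\ge\delta$ with
\begin{equation}
h_v(z)\ge\min\big\{\Gamma_j,\ b_jA+D_j^-A^{-db_j}z\big\}\qquad\text{for all }z\ge0 .
\label{eq:ind}
\end{equation}
This is trivial at a leaf, where the cost is $\Gamma_1$.

The case $j=k$ implies (b). Indeed $\beta\omega<\Gamma_k$ for large $K$, so
AM--GM and~\eqref{eq:ident} give
\[
\beta\omega\ge b_kA+\tfrac1d\big(dD_k^-A^{-db_k}z\big)
\ge\omega\,(dD_k^-z)^{1/(d\omega)},
\]
and $\epsilon$ is arbitrary.

\subsection{The last slot}

Let $u_1\le\dots\le u_F$ be the powers of the children, each replaced by $K$ if
it exceeds $K$. Put $u_{F+1}=K$ and $A=u_1/\pi_F$. Any choice of the receiver
costs at least $u_1+\sum_{f=1}^F(u_{f+1}-u_f)1_{\{zX>u_f^d\}}$.

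We may assume $u_1<\Gamma_1$. Then
$D:=D_1A^{-d\pi_F}=\eu^HK^{\pi_1}u_1^{-d\pi_F}$ satisfies $\Gamma_1/D\to0$. By
monotonicity it suffices to treat $z\le2\Gamma_1/D$. In this range
$u_f^d/z\to\infty$, so~\eqref{eq:tail} gives
\[
h_v(z)\ge u_1+(1-o(1))\,z\Big(\Sigma-\sum_{f=1}^Fu_f^{1-d}\Big),\qquad
\Sigma=\sum_{f=1}^Fu_{f+1}u_f^{-d}.
\]
By~\eqref{eq:amgm}, $\Sigma\ge D$.

The subtracted sum is $o(\Sigma)$. For $d\ge1$ it is bounded. For $d<1$ we have
$u_1^{1-d}/\Sigma\le\Gamma_1/D\to0$, and $u_{f+1}\le\Sigma u_f^d$ gives
$u_{f+1}^{1-d}/\Sigma\le(u_f^{1-d}/\Sigma)^d$. This proves~\eqref{eq:ind} for
$j=1$.

\subsection{General transmitters}

Assume~\eqref{eq:ind} for $j$. Define $t_1,\dots,t_F$ by
\begin{equation}
\log t_1=(1-\epsilon)\theta_j\Lambda_j,\qquad
\log t_i=t_{i-1}^{(1+\epsilon)/\theta_j}\quad(2\le i\le F).
\label{eq:win}
\end{equation}
Then $\ell_F(t_F)\sim(1-\epsilon^2)\Lambda_j$. Hence, for large $K$,
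\[
\Gamma_{j+1}<t_1<\dots<t_F<\Gamma_j,\qquad\log\Gamma_{j+1}=o(\log t_1).
\]

Let $v$ be an internal node of depth $k-j-1$. Let $u_f$ be the power of its
child $vf$, and $A_f$ the number that~\eqref{eq:ind} assigns to that child. Put
$A_f'=(u_f+b_jA_f)/b_{j+1}\ge\delta$. By AM--GM,
$u_fA_f^{b_j}\le(A_f')^{b_{j+1}}$. Since $db_{j+1}=1/\theta_j$, we get
\begin{equation}
h_v(z)\ge\E\Big[\min\Big\{\Gamma_j,\
\min_f\big(b_{j+1}A_f'+D_j^-(A_f')^{-1/\theta_j}zX\big)\Big\}\Big].
\label{eq:rec}
\end{equation}

Let $A=\min_fA_f'$. As $b_{j+1}\ge1$, we may assume $A<\Gamma_{j+1}$. Put
$t_0=A$. There are $F$ intervals $(t_{i-1},t_i)$ and only $F-1$ other numbers
$A_f'$, so some interval contains none of them. For this $i$,
\[
h_v(z)\ge\E\big[\min\big\{t_i,\ b_{j+1}A+D_j^-t_{i-1}^{-1/\theta_j}zX\big\}\big].
\]
Apply~\eqref{eq:avg} with $t'=\Gamma_{j+1}$. The coefficient of $z$ becomes
$(1-o(1))D_j^-t_{i-1}^{-1/\theta_j}\log t_i$. For $i=1$ it is at least
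$D_{j+1}^-A^{-db_{j+1}}$. For $i\ge2$,
\[
t_{i-1}^{-1/\theta_j}\log t_i=t_{i-1}^{\epsilon/\theta_j}
\ge\eu^{\epsilon(1-\epsilon)\Lambda_j},
\]
so it is larger by a factor that tends to infinity, because $A\ge\delta$. This
proves~\eqref{eq:ind} for $j+1$, and so (b) for general transmitters.

We record one refinement. A child with $u_f\ge\Gamma_j$ can be omitted from the
inner minimum in~\eqref{eq:rec}. The remaining numbers then miss one of the
$F-1$ intervals $(A,t_2),(t_2,t_3),\dots,(t_{F-1},t_F)$. Since
$\log t_2/\Lambda_j\to\infty$, the coefficient $D_{j+1}^-$ is then improved by
a factor that tends to infinity.

\subsection{Memoryless transmitters}

Extend the tree to the full tree of depth $k$, and let the receiver end the
packet after any slot $m<k$ at price $\Gamma_1$. This can only lower the cost,
and it preserves the bounds just proved. Now $h_v$ depends only on the number
$j$ of slots left, and we call it $h_j$.

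Suppose that, for some $j<k$, slot $k-j$ has a power of at least $\Gamma_j$.
The refinement then applies to every node at that step, and the general
induction gives $z=o(1/D_k)$. This conclusion does not depend on the class,
since the two values of $D_k$ differ by a constant factor. We may therefore
assume that, for $1\le j<k$, all powers in slot $k-j$ are below $\Gamma_j$.

We repeat the induction with the memoryless $\theta_j$, taking for $b_jA$ the
sum of the smallest powers of the last $j$ slots. The hypothesis on the mean
cost bounds this sum by $\beta\omega$, so $A=O(1)$. Let $m=k-j$, so that
$\theta_j=m/d$, and let $u_1\le\dots\le u_F$ be the powers of slot $m$. Then
\[
h_{j+1}(z)\ge\E\Big[\min\Big\{\Gamma_j,\
\min_f\big(u_f+b_jA+D_j^-A^{-db_j}u_f^{-d}zX\big)\Big\}\Big].
\]
Define $t_i$ by~\eqref{eq:win} and put $t_0=u_1$. Some interval
$(t_{i-1},t_i)$ contains no $u_f$. If $i=1$, then~\eqref{eq:avg} and AM--GM
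give~\eqref{eq:ind} for $j+1$, with $(u_1+b_jA)/b_{j+1}$ in place of $A$.

If $i\ge2$, we obtain (b) directly. In this case
\[
h_{j+1}(z)\ge\E\big[\min\{t_i,\ D_j^-A^{-db_j}t_{i-1}^{-d}zX\}\big].
\]
Each of the $m-1$ earlier slots has powers below
$\Gamma_{j+1}=\eu^{o(\Lambda_j)}$. Apply~\eqref{eq:avg} $m$ times, each time
with $a=0$ and $t'=\sqrt t$. This gives
\[
h_k(z)\ge\min\Big\{t_i^{2^{-m}},\
\eu^{-o(\Lambda_j)}D_j\,t_{i-1}^{-d}(\log t_i)^mz\Big\}.
\]
By~\eqref{eq:win},
$t_{i-1}^{-d}(\log t_i)^m=t_{i-1}^{\epsilon d}\ge\eu^{\epsilon(1-\epsilon)m\Lambda_j}$,
whereas $D_k\le D_j\Lambda_j^{O(1)}$. Thus $h_k(z)\le\beta\omega$ forces
$z=o(1/D_k)$. This completes the proof of (b).

\subsection{A single continuing value}

Under the hypothesis of (c), every child but at most one costs at least
$\Gamma_1$ at each step before the last slot. The inner minimum
in~\eqref{eq:rec} therefore has at most one term. Apply~\eqref{eq:avg} with
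$t'=\sqrt t$ at each of these $k-1$ steps, starting from $t=\Gamma_1$. We
obtain~\eqref{eq:ind} at the root with $\Gamma_1^{2^{1-k}}$ in place of
$\Gamma_k$, and a constant times $D_1(\log K)^{k-1}$ in place of $D_k^-$. This
proves (c).

\section{Comparison with the Earlier Protocols}
\label{sec:compare}

At low SNR the upper tail $G(x)=\Pr[\gamma>x]$ matters. Suppose that $G$ is
continuous and positive and that, for some $\nu>0$,
\begin{equation}
G(x+b)/G(x)\to\eu^{-b/\nu}\quad(x\to\infty)\qquad\text{for every real }b.
\label{eq:up}
\end{equation}
Rayleigh, Rice and Nakagami fading again qualify. Put $w_0=0$ and
$w_n=\exp(w_{n-1}-1)$.

\begin{theorem}
\label{thm:low}
Assume~\eqref{eq:up}, and let $s_P>0$ solve $\nu G(s)=Ps^2$. For all $M\ge1$,
$F\ge2$ and every combining rule, each of $\eta^{(\star)}_{M,F,\rm lb}$,
$\eta^{(\star)}_{M,F}$ and $\hat\eta^{(\star)}_{M,F}$ equals
\[
P\big(s_P+\nu\log(2w_{F-1})+o(1)\big)\qquad(P\to0).
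\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:low}.
\end{IEEEproof}

Away from this limit, the protocols of~\cite{T} can be improved within their
own class of memoryless transmitters.

\begin{theorem}
\label{thm:gap}
Let $F\ge2$.
\begin{enumerate}
\item[(a)] Under~\eqref{eq:fade}, as $P\to\infty$,
\[
\eta^{\rm(INR)}_{M,F,\rm lb}\le\log P-\frac{\ell_2(P)}{MN}
-\frac{M-1}{Md}\,\ell_3(P)+O(1).
\]
Hence $\eta^{\rm(INR)}_{M,F}-\eta^{\rm(INR)}_{M,F,\rm lb}\to\infty$ for every
$M\ge2$.
\item[(b)] If the support of $\gamma$ is $[0,\infty)$, then for every $P>0$
\[
\sup_M\eta^{\rm(INR)}_{M,F,\rm lb}<\lim_{M\to\infty}\eta^{\rm(INR)}_{M,F}.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gap}.
\end{IEEEproof}

\section{The iid Rayleigh Fading Channel}
\label{sec:rayleigh}

For Rayleigh fading, $c=d=\nu=1$, $N=F$, $\pi_f=1/F$ and $H=\log F$.

\subsection{High SNR}

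Theorem~\ref{thm:high} becomes
\[
\eta^{\rm(INR)}_{M,F}=\log P-\frac{\log(\eu MF\log P)}{MF}
-\frac1M\sum_{j=1}^{M-1}\ell_{j(F-1)+3}(P)-\frac{\log\big(F\,(M-1)!\big)}{M}+o(1).
\]
For one retransmission and one feedback bit,
\begin{align*}
\eta^{\rm(INR)}_{2,2,\rm lb}&\le\log P-\tfrac14\ell_2(P)-\tfrac12\ell_3(P)+O(1),\\
\eta^{\rm(INR)}_{2,2}&=\log P-\tfrac14\ell_2(P)-\tfrac12\ell_4(P)-\tfrac14-\log2+o(1),\\
\hat\eta^{\rm(INR)}_{2,2}&=\eta^{\rm(INR)}_{2,2}+\tfrac12\log\tfrac32+o(1).
\end{align*}

\subsection{Low SNR}

Theorem~\ref{thm:low} gives, for every $M$ and every combining rule,
\[
\eta^{(\star)}_{M,F}=P\Big(\log\frac1P-2\log\log\frac1P+\log(2w_{F-1})+o(1)\Big).
\]
The constant $\log(2w_{F-1})$ equals $\log2-1$ for one feedback bit and
increases to $\log2$ as $F\to\infty$.

\subsection{Discussion}

At high SNR under INR, doubling $M$ and doubling $F$ have the same effect on
the leading loss $(\log\log P)/(MF)$. At low SNR only $F$ matters. The
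remainders in these expansions decay very slowly, so the expansions should not
be used as numerical approximations at practical SNR. There the throughput is
given by~\eqref{eq:exact}.

\section{Conclusions and Future Work}
\label{sec:concl}

We characterized the optimal throughput of HARQ with finite feedback and power
control, and evaluated it in closed form at both ends of the SNR range. At high
SNR, the feedback in the early slots is best spent on rare deep fades, although
it cannot finish the packet.

We have no closed form at intermediate SNR, and the expansions are not uniform
in $M$ and $F$. We also do not know whether the protocols of~\cite{T} are
exactly optimal on some range of SNR when $M$ is small.

\appendices

\section{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

By backward induction in~\eqref{eq:dp}, $W_{\rm root}(0)$ is the maximum of
$\E[\Rc-\mu\Pc-\rho\Tc]$ over all receivers, and every greedy receiver attains
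it. Hence $\rho_\Theta(\mu)=\max\E[\Rc-\mu\Pc]/\E[\Tc]$, a finite convex
function of $\mu$. A receiver that meets the power constraint thus has
throughput at most $\mu P+\rho_\Theta(\mu)$ for every $\mu\ge0$. This is the
converse.

Suppose that the infimum is attained at $\mu^*$, with value $y$. Let $J(\mu)$
be $W_{\rm root}(0)$ computed with $\rho=y-\mu P$, that is,
\[
J(\mu)=\max\E[\Rc-y\Tc+\mu(P\Tc-\Pc)].
\]
Then $J$ is convex, $J\ge0$ on $[0,\infty)$, and $J(\mu^*)=0$.

The right derivative of a maximum of finitely many convex functions is the
largest right derivative among the maximizers. The left derivative is the
smallest left derivative among them. The functions in~\eqref{eq:dp} are
uniformly Lipschitz in $\mu$, so these derivatives commute with the
expectation. Break ties in these two ways. By backward induction we obtain two
greedy receivers for which $\E[P\Tc-\Pc]$ equals $J'_+(\mu^*)$ and
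$J'_-(\mu^*)$, respectively. Both satisfy
\[
\E[\Rc-y\Tc]=-\mu^*\E[P\Tc-\Pc].
\]
If $\mu^*>0$, then $J'_-(\mu^*)\le0\le J'_+(\mu^*)$. Some mixture of the two
therefore has $\E[P\Tc-\Pc]=0$, and its throughput is $y$. If $\mu^*=0$, the
first receiver meets the constraint and has throughput $y$.

Finally, suppose that the infimum $y$ is positive but not attained. For $P'>P$
the function $\mu P'+\rho_\Theta(\mu)$ tends to infinity with $\mu$, so it has
a minimum, which is at least $y$. Thus a throughput of at least $y$ is
achievable with power $P'$. Multiply the rate and all powers by $\lambda=P/P'$,
and keep the feedback as the same function of the gains. Since
$\log(1+\lambda x)\ge\lambda\log(1+x)$, decoded packets remain decoded. So
$\lambda y$ is achievable with power $P$, and we let $P'\to P$.

\section{Proof of Theorem~\ref{thm:high}}
\label{app:high}

Put $L=\log P$. The deficit after $k$ slots is at most $1$ exactly when
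\begin{equation}
\sum_{m=1}^k\log(\gamma_mu_m)\ge\frac1d\log\frac{z}{c^k}.
\label{eq:defic}
\end{equation}

\subsection{Achievability}

Take $k=M$ for INR and $k=1$ otherwise, and put $K=kL$. In the protocol of
Proposition~\ref{prop:aux}(a), let $\bar u$ be the mean sum of the powers and
$p$ the probability that the final deficit exceeds $1$. Then
$\bar u+Kp\le\omega+o(1)$.

Transmit with $Q_m=Pku_m/\bar u$, which meets the power constraint, at rate
\[
R=kL+\frac1d\log\frac z{c^k}+k-\bar u .
\]
Since $k\log(k/\bar u)\ge k-\bar u$, condition~\eqref{eq:defic} implies
decoding. Also $R\le K$ for large $P$. Therefore
\[
k\eta\ge R-Kp\ge kL+\frac1d\log\frac z{c^k}-\frac1N-o(1).
\]
Substitute~\eqref{eq:ident}, note that $\pi_1/d=1/N$ and
$\log\Lambda_j=\ell_{j(F-1)+3}(P)+o(1)$ for $j\ge1$, and let $\epsilon\to0$.
This gives the lower bound in~\eqref{eq:high}.

\subsection{Converse}

It suffices to consider protocols with $\eta\ge L-(1+1/N)\log L$. In particular
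$R\ge\eta\to\infty$.

\emph{Step 1: the number of slots.} Put $Q_m=0$ for $m>\Tc$. Since
$\E[Q_m]\le MP$ and $\E[\gamma_m]=1$, Markov's inequality applied to each
factor gives
\[
\Pr[\gamma_mQ_m\ge P\eu^x/(2M)]=O(\eu^{-x/2})\qquad(x\ge0).
\]
Decoding within $n$ slots under INR requires this event for some $m$, with
$x=R/n-L$. Decoding under ALO or RTD requires it with $x=R-L$.

Let $k=\lceil R/(L+\sqrt L)\rceil$. If $k>M$, or if $k>1$ under ALO or RTD,
then $\eta\le R\Pr[\Sc]=o(1)$, a contradiction. So $k\le M$, with $k=1$ for ALO
and RTD. Moreover,
\[
\Pr[\Sc,\Tc<k]=O(\eu^{-\sqrt L/2}),\qquad R-k\eta\le O(\sqrt L).
\]

\emph{Step 2: the price of failure.} Put $p'=\Pr[\Tc<k]$. Let $p$ be the
probability of $\{\Tc\ge k\}\setminus(\Sc\cap\{\Tc=k\})$. On this event
$\Rc-\eta\Tc\le-\sigma\eta$, where $\sigma=M$ if $k=M$, and $\sigma=1-o(1)$
otherwise. From $\E[\Rc-\eta\Tc]=0$ we obtain
\[
(1-p-p')(R-k\eta)\ge\eta(\sigma p+p')-o(1).
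\]
Hence $p+p'=O(L^{-1/2})$ and $\E[\Tc]\le k+o(1)$. With
$\tilde p=\max\{p,L^{-2}\}$, it also follows that
\begin{equation}
k\eta\le R-\sigma\eta\tilde p+o(1).
\label{eq:price}
\end{equation}

\emph{Step 3: the rate.} Fix $\delta\in(0,1)$. Cut the tree at depth $k$, keep
the receiver, and put $u_v=\max\{q_v/P,\delta\}$ and $K=1/(N\tilde p)$. This
keeps a memoryless transmitter memoryless. Outside an event of probability
$O(P^{-d/2})$, the first $k$ gains are at least $P^{-1/2}$, and then
\[
1+\gamma_mQ_m\le P\gamma_mu_m\big(1+1/(\delta\sqrt P)\big).
\]
Outside that event, $\Sc\cap\{\Tc=k\}$ therefore implies~\eqref{eq:defic} for
\[
z=c^k\eu^{d(R-kL)}\big(1+1/(\delta\sqrt P)\big)^{-dk}.
\]
Since $K=O(L^2)$ and $\zeta<1/4$, the mean cost is at most
\[
\E[\Tc]+k\delta+K\big(p+O(P^{-d/2})\big)+K^\zeta p'\le\omega+k\delta+o(1).
\]
Also $\log K$ is of order $\log L$, so
$\log\Lambda_j=\ell_{j(F-1)+3}(P)+o(1)$ for $j\ge1$.
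Proposition~\ref{prop:aux}(b) and~\eqref{eq:ident} now give
\begin{equation}
R\le kL-\frac kd\log c-H+\frac{\log\tilde p}N
-\frac1d\sum_{j=1}^{k-1}\big(\ell_{j(F-1)+3}(P)+\log\theta_j\big)+O(\delta)+o(1).
\label{eq:rate}
\end{equation}

Combine this with~\eqref{eq:price} and with
\[
\frac{\log\tilde p}{N}-\sigma\eta\tilde p\le-\frac{\log(\eu N\sigma\eta)}N
\le-\frac{\log(\eu N\sigma L)}N+o(1),
\]
and let $\delta\to0$. For $k=M$ we get the upper bound in~\eqref{eq:high}. For
ALO and RTD we get it with $M$ replaced by $1$. For INR with $k<M$, the bound
contains $-\ell_2(P)/(kN)$ and is smaller than~\eqref{eq:high} for large $P$.

\section{Proof of Theorem~\ref{thm:low}}
\label{app:low}

We first note that
\begin{equation}
w_n=\max_{0=y_0\le y_1\le\dots\le y_n}\ \sum_{f=1}^n(y_f-y_{f-1})\eu^{-y_f},
\label{eq:w}
\end{equation}
with a maximizer that satisfies $\eu^{-y_1}=w_n$. Indeed, by induction the
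maximum is $\max_{y_1\ge0}\eu^{-y_1}(y_1+w_{n-1})$, which is attained at
$y_1=1-w_{n-1}$. Put $\kappa=2w_{F-1}/\eu$.

The function $G(\log x)$ is regularly varying. By Potter's
bound~\cite[Thm.~1.5.6]{BGT}, for every $\nu'>\nu$,
\begin{equation}
G(s+x)\le(1+o(1))G(s)\eu^{-x/\nu'}\qquad\text{uniformly in }x\ge0,
\label{eq:potter}
\end{equation}
as $s\to\infty$. In particular $G$ decays exponentially.

\subsection{Achievability}

Let $y_1,\dots,y_{F-1}$ maximize~\eqref{eq:w}, and put $R=2\nu/s$ and
$\sigma_f=s+\nu(1+y_f)$. In each slot, find the largest $\sigma_f\le\gamma$ and
use the power $(\eu^R-1)/\sigma_f$, which completes the packet. If there is no
such $\sigma_f$, use power zero. This is a protocol of~\cite[Thm.~8]{T}, and it
performs identically for all $M$ and all combining rules.

By~\eqref{eq:up}, its mean power per slot is $(1+o(1))\kappa\nu G(s)/s^2$.
Choose $s$ so that the mean power equals $P$. Then $s=s_P+\nu\log\kappa+o(1)$.
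Since
\[
R-s(\eu^R-1)/\sigma_f=(2\nu^2y_f+o(1))/s^2,
\]
we get $\eta-sP=(1+o(1))\kappa\nu^2G(s)/s^2=(\nu+o(1))P$. This is the stated
value.

\subsection{Converse}

It suffices to treat INR. Put $s=s_P+\nu\log\kappa$, $a=s^{1/4}$ and
$\Delta=(a/s)^3=o(s^{-2})$. Let $I_m=\log(1+\gamma_mQ_m)$ and $U=\Rc-s\Pc$.
Maximizing over the power gives
\[
I_m-sQ_m\le\chi(\gamma_m):=\frac{([\gamma_m-s]^+)^2}{2s^2},\qquad
U\le\sum_{m\le\Tc}(I_m-sQ_m).
\]

Draw all $M$ gains, whether or not they are used. Call $m$ \emph{isolated} if
$s<\gamma_m\le s+a$ and $\gamma_i\le a$ for all $i\ne m$. If no index is
isolated, then $U\le U_0$, where
\[
U_0=\sum_{m=1}^M\chi(\gamma_m)1_{\{m\text{ not isolated}\}}.
\]
By~\eqref{eq:potter} and independence, $\E[U_0]=o(G(s)/s^2)$.

Suppose that $m$ is isolated and $U>0$. Then $m\le\Tc$ and the packet is
decoded. For $i\ne m$ we have $I_i\le aQ_i$, so
\[
0<U\le\frac{a^2}{2s^2}-\Big(\frac sa-1\Big)\sum_{i\ne m}I_i .
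\]
Hence $\sum_{i\ne m}I_i\le\Delta$ and $I_m\ge R':=R-\Delta$. Also
$U\le R-sQ_m$. In all cases, therefore,
$U\le U_0+\sum_{m\le\Tc}\phi(\gamma_m,Q_m)$, where
\[
\phi(\gamma,q)=1_{\{s<\gamma\le s+a\}}
\big(\Delta+[R'-sq]^+1_{\{\log(1+\gamma q)\ge R'\}}\big).
\]

We claim that any powers $q_0\le\dots\le q_{F-1}$ satisfy
\begin{equation}
\E\big[\max_f\phi(\gamma,q_f)\big]-q_0/s\le(\kappa\nu^2+o(1))\,G(s)/s^2 .
\label{eq:slot}
\end{equation}
If $q_0>s^{-4}$, the left side is negative. Indeed
$\phi\le\Delta+a^2/(2s^2)\le1$, and $G(s)=o(s^{-5})$.

If $q_0\le s^{-4}$, then $\phi(\gamma,q_0)\le\Delta+2s^{-3}$. So $q_0$ and the
term $\Delta$ contribute $o(G(s)/s^2)$. We may assume $R'>0$, and put $y=sR'$.
A power $q_f>0$ meets the rate $R'$ when
$\gamma\ge\sigma_f:=(\eu^{R'}-1)/q_f$. Write $\sigma_f=s+y/2+y_f$. From
$\eu^{R'}-1\ge R'(1+R'/2)$ we get
\[
[R'-sq_f]^+\le y\,[y_f]^+/s^2 .
\]
Sort the positive $y_f$, $f\ge1$, in increasing order, and put $y_0=0$.
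By~\eqref{eq:potter} and~\eqref{eq:w}, these at most $F-1$ powers contribute at
most
\[
\frac y{s^2}\sum_f(y_f-y_{f-1})\,G(s+y/2+y_f)
\le(1+o(1))\frac{G(s)}{s^2}\,y\,\eu^{-y/(2\nu')}\,\nu'w_{F-1}.
\]
Since $y\eu^{-y/(2\nu')}\le2\nu'/\eu$ and $\nu'>\nu$ is
arbitrary,~\eqref{eq:slot} follows.

Given the past, the event $\{\Tc\ge m\}$ and the $F$ powers available in slot
$m$ are fixed, and $\gamma_m$ is independent of them. Summing~\eqref{eq:slot}
over the slots gives
\[
\E[\Rc]-(s+1/s)\E[\Pc]\le(\kappa\nu^2+o(1))\frac{G(s)}{s^2}\E[\Tc]
=(\nu+o(1))P\,\E[\Tc].
\]
Thus $\eta\le P(s+\nu+o(1))$, which is the stated value.

\section{Proof of Theorem~\ref{thm:gap}}
\label{app:gap}

\emph{Part (a).} Repeat the converse in Appendix~\ref{app:high}. Only one
feedback value continues a packet, so Proposition~\ref{prop:aux}(c) applies. It
replaces the sum over $j$ in~\eqref{eq:rate} by $(k-1)\ell_3(P)+O(1)$. The case
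$k=M$ again gives the largest bound, and this is the stated inequality. Every
iterated logarithm in the sum in~\eqref{eq:high} has order at least $4$. The
difference of the two throughputs is therefore at least
$(\frac{M-1}{Md}-o(1))\ell_3(P)$.

\emph{Part (b).} For $\mu>0$ and $r\in[0,\infty]$, put
\[
\varrho_n(\mu,r)=\sup_{q_1,\dots,q_n\ge0}
\E\Big[\max_f\big(\min\{\log(1+\gamma q_f),r\}-\mu q_f\big)\Big].
\]
Replacing $q_f$ by $\min\{q_f,1/\mu\}$ decreases no term, so the supremum is
attained. We have
\begin{equation}
\varrho_1(\mu,\infty)<\varrho_F(\mu,\infty),\qquad
\varrho_F(\mu,r)<\varrho_F(\mu,\infty)\quad(r<\infty).
\label{eq:strict}
\end{equation}
For the first inequality, a single positive power is improved at small gains by
adding the power $0$. The single power $0$ is improved at large gains by adding
a positive one. In particular $\varrho_F(\mu,\infty)>0$. For the second,
truncation at $r$ loses at large gains unless all powers vanish, in which case
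the value is $0$.

Let $C=\min_{\mu>0}\{\mu P+\varrho_F(\mu,\infty)\}$, and fix a minimizer $\mu$.
One exists because the expression is convex and tends to infinity at both ends.
Bounding $\Rc-\mu\Pc$ slot by slot gives $\eta^{\rm(INR)}_{M,F}\le C$.

By convex duality, $C$ is also the supremum of $\E[\log(1+\gamma Q)]$ over
time-sharings of two $F$-level power rules with mean power at most $P$. Share
the $M$ slots of a packet between two such rules, and take $R=M(C-\epsilon)$.
The law of large numbers shows that $\eta^{\rm(INR)}_{M,F}\to C$.

Now consider a protocol of~\cite{T}, and let $r=[R-x_{m-1}]^+$ be the
information still missing before slot $m$. Credit the slot with
$\min\{\log(1+\gamma_mQ_m),r\}-\mu Q_m$. The credits add up to at least
$\Rc-\mu\Pc$. Fix a large $r_0$. If $r\le r_0$, the conditional mean credit is
at most $\varrho_F(\mu,r_0)$.

Suppose that $r>r_0$. Feedback $0$ earns at most $\log(1+\gamma q)-\mu q$ for
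some fixed $q\le1/\mu$, and this bound is at least $-1$. Nonzero feedback
requires $\log(1+\gamma Q_m)\ge r$. It can thus earn more than $-1$ only if
\[
\gamma\ge\gamma_0:=\frac{\mu(\eu^{r_0}-1)}{r_0+1},
\]
and it never earns more than $\log(1+\gamma/\mu)$. The conditional mean credit
is therefore at most
\[
\varrho_1(\mu,\infty)+\E\big[1+\log(1+\gamma/\mu);\ \gamma\ge\gamma_0\big].
\]
For large $r_0$,~\eqref{eq:strict} shows that both bounds are at most some
$\varrho<\varrho_F(\mu,\infty)$ that does not depend on $M$. Hence
$\eta^{\rm(INR)}_{M,F,\rm lb}\le\mu P+\varrho<C$ for every $M$.

\begin{thebibliography}{99}

\bibitem{T}
D.~Tuninetti, ``On the benefits of partial channel state information for
repetition protocols in block fading channels,'' \emph{IEEE Trans. Inform.
Theory}, vol.~57, 2011; arXiv:1102.4085.

\bibitem{CT}
G.~Caire and D.~Tuninetti, ``The throughput of hybrid-ARQ protocols for the
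Gaussian collision channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~47,
no.~5, pp. 1971--1988, 2001.

\bibitem{BT}
D.~Barbieri and D.~Tuninetti, ``On repetition protocols and power control for
multiple access block-fading channels,'' in \emph{Proc. IEEE ICC}, 2011;
arXiv:1009.4503.

\bibitem{ME}
B.~Makki and T.~Eriksson, ``On hybrid ARQ and quantized CSI feedback schemes in
quasi-static fading channels,'' \emph{IEEE Trans. Commun.}, vol.~60, 2012.

\bibitem{ECD}
H.~El~Gamal, G.~Caire, and M.~O. Damen, ``The MIMO ARQ channel:
Diversity-multiplexing-delay tradeoff,'' \emph{IEEE Trans. Inform. Theory},
vol.~52, no.~8, pp. 3601--3621, 2006.

\bibitem{NRGL}
K.~D. Nguyen, L.~K. Rasmussen, A.~Guill\'en i F\`abregas, and N.~Letzepis,
``MIMO ARQ with multibit feedback: Outage analysis,'' \emph{IEEE Trans. Inform.
Theory}, vol.~58, no.~2, 2012; arXiv:1006.1162.

\bibitem{KS}
T.~T. Kim and M.~Skoglund, ``Diversity-multiplexing tradeoff in MIMO channels
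with partial CSIT,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, no.~8, 2007.

\bibitem{SI}
M.~Sharif and P.~Ishwar, ``Benefit of delay on the diversity-multiplexing
tradeoffs of MIMO channels with partial CSI,'' arXiv:0707.2176, 2007.

\bibitem{WJ}
P.~Wu and N.~Jindal, ``Analysis of fixed outage transmission schemes: A finer
look at the full multiplexing point,'' arXiv:0710.1595, 2007.

\bibitem{KKA}
E.~Karamad, B.~Khoshnevis, and R.~Adve, ``Quantization and bit allocation for
channel state feedback for relay-assisted wireless networks,''
arXiv:1112.0711, 2011.

\bibitem{NC}
R.~Negi and J.~Cioffi, ``Delay-constrained capacity with causal feedback,''
\emph{IEEE Trans. Inform. Theory}, vol.~48, no.~9, pp. 2478--2494, 2002.

\bibitem{LJ}
J.~Lee and N.~Jindal, ``Energy-efficient scheduling of delay constrained
traffic over fading channels,'' arXiv:0807.3332, 2008.

\bibitem{JSBL}
M.~Jabi, L.~Szczecinski, M.~Benjillali, and F.~Labeau, ``Outage minimization
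via power adaptation and allocation for truncated hybrid ARQ,''
arXiv:1311.5629, 2013.

\bibitem{BR}
F.~J. Beutler and K.~W. Ross, ``Optimal policies for controlled Markov chains
with a constraint,'' \emph{J. Math. Anal. Appl.}, vol.~112, pp. 236--252, 1985.

\bibitem{BZ}
S.~Borade and L.~Zheng, ``Wideband fading channels with feedback,'' \emph{IEEE
Trans. Inform. Theory}, vol.~56, no.~12, 2010.

\bibitem{RA}
Z.~Rezki and M.-S. Alouini, ``On the capacity of multiple access and broadcast
fading channels with full channel state information at low SNR,''
arXiv:1310.8532, 2013.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}.
Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
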